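# Generalized Killing spinors on the three-sphere exist in every homotopy class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Killing spinors on a three-manifold correspond to orthonormal frames of divergence-free vector fields. On the round sphere they also correspond to Lagrangian graphs in the nearly Kähler $S^3\times S^3$. Only four families were known on the round sphere, and they lie in two homotopy classes. We prove that every homotopy class contains a solution, and that the number of inequivalent solutions per class is unbounded. Existence holds more generally for toric metrics of positive scalar curvature.

## 1. Introduction

A nonzero spinor $\Psi$ is a *generalized Killing spinor* if $\nabla_X\Psi=A(X)\cdot\Psi$ for a symmetric endomorphism field $A$. In dimension three, unit generalized Killing spinors correspond, up to sign, to oriented orthonormal frames of divergence-free vector fields [MS2, §2]. Bryant asked which closed Riemannian three-manifolds carry such frames [Br, Remark 3].

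Identify $S^3\subset\mathbb C^2$ with the unit quaternions $x=z_1+jz_2$. Every oriented orthonormal frame of the round sphere has the form
$$X_e(x)=x\,f(x)\,e\,f(x)^{-1},\qquad e=i,j,k,$$
with $f:S^3\to S^3$. We call $\deg f$ the *degree* of the frame. By Gram–Schmidt it is defined for all oriented frames, and it classifies them up to homotopy.

### Previous results

Moroianu and Semmelmann found four families of solutions on the round sphere [MS2, §3]. Up to constant rotations of the frame, they are
$$f=1,\qquad f=x^{-1},\qquad f=x^{-1}bx,\qquad f=bx^{-1},$$
with $b$ a unit imaginary quaternion. All have degree $0$ or $-1$.

The known rigidity results all lead back to this list.

- There are no other solutions if $A$ has at most two eigenvalues [MS1], or if $\Psi$ has constant inner product with a Killing spinor [MS2].
- Flamencourt and Moroianu [FM] proved that there are no others if $A$ has constant eigenvalues, or is invariant along a left- or right-invariant eigenvector field. They also showed that the four families have no further infinitesimal deformations.

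Whether other solutions exist has remained open. The classification on $S^3$ is recorded as an open problem in [FM] and, in 2026, in [R]. For general metrics, Lin [Li] constructed divergence-free frames that are orthonormal up to a conformal factor, and asked which homotopy classes contain such frames.

### New results

Call a smooth metric on $S^3$ *toric* if it is invariant under the diagonal torus $T^2\subset U(2)$ and under conjugation $z\mapsto\bar z$. The round and Berger metrics are toric.

**Theorem 1.** *Let $g$ be a toric metric of positive scalar curvature on $S^3$. Every homotopy class of oriented frames contains a smooth $g$-orthonormal frame of divergence-free vector fields.*

*More precisely, for all integers $n_1,n_2\ge2$ there is such a frame of degree $n_1n_2-n_1-n_2$ on which the flow $(e^{is/n_1}z_1,e^{is/n_2}z_2)$ acts by constant rotations.*

**Corollary 2.** *Let $S^3$ be round.*

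1. *There is a real analytic generalized Killing spinor of every degree $d\in\mathbb Z$. Each is induced by an isometric embedding of $S^3$ in a hyperkähler four-manifold, not necessarily complete.*
2. *For $d\ge1$, the number of solutions of degree $d$, modulo $SO(4)$ and constant rotations of the frame, is at least half the number of divisors of $d+1$.*
3. *Every class $(1,d)\in H_3(S^3\times S^3;\mathbb Z)$ contains an embedded minimal Lagrangian sphere of the nearly Kähler structure that is a graph over the first factor.*

Thus the known list is incomplete, and the set of homotopy classes that occur is now determined. We do not classify the solutions within a class.

### Method

The starting point is the idea of Schäfer and Smoczyk [SS]. The nearly Kähler form $\omega$ is not closed, so differentiating $\omega|_L=0$ gives a further first-order equation $d\omega|_L=0$. In dimension six this hidden equation forces minimality (see also [GIP]).

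For Lagrangian graphs the hidden equation is $\operatorname{scal}=4(\operatorname{tr}A)^2-4\operatorname{tr}A^2$. It was used in [FM] to control the linearized problem. We use it to construct solutions. Under a circle symmetry it becomes a Monge–Ampère equation, (G) below. We build (G) into an elliptic system, solve that system by degree theory, and recover the original equations afterwards by a vanishing theorem.

The reduced system generalizes the spinorial description of surfaces in hyperbolic space [Mo]. Our a priori estimate adapts Pogorelov's maximum principle argument for the Weyl embedding problem.

### Standard tools

Besides $L^p$ and Schauder theory and the orbifold Riemann–Roch theorem, we use the following.

**(T1) Similarity principle** [BN, AIM]. Let $s\in W^{1,4}$ solve $s_{\bar z}-\mu s_z+Bs=0$, with $\mu$ Hölder, $\sup|\mu|<1$ and $B$ bounded. Locally, $s$ is a nowhere vanishing continuous function times a holomorphic function of an orientation-preserving $C^1$ coordinate.

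**(T2) Bojarski's estimate** [AIM, Ch. 5]. For $m_1<1$ there is $p>2$ such that, if $q\in W^{1,2}$ satisfies $|q_{\bar z}|\le m_1|q_z|+f$ on a disc, then its $W^{1,p}$ norm on a smaller disc is at most $C(\|q\|_{L^p}+\|f\|_{L^p})$.

**(T3) Fixed point index** [GD]. Let $\mathcal U$ be open in a Banach space and $I$ a compact interval. Let $T$ be a continuous, locally compact map from $\mathcal U\times I$ to that space, such that $\{(x,\varepsilon):T_\varepsilon x=x\}$ is compact. Then the index of $T_\varepsilon$ is independent of $\varepsilon$, and a nonzero index gives a fixed point. If $T_\varepsilon$ takes values in an affine line, its index is that of its restriction to the line.

## 2. Reduction to a surface

### The quotient

Fix $g,n_1,n_2$ as in Theorem 1. Put $\alpha_i=1/n_i$ and $\kappa=2-\alpha_1-\alpha_2>0$. Let $\xi$ generate the flow in the theorem, and write
$$\ell=|\xi|,\qquad \eta=\ell^{-2}g(\xi,\cdot),\qquad g=\ell^2\eta^2+\ell^{-2}\hat g .$$

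Let $H=\{(\lambda_1,\lambda_2)\in T^2:\lambda_1^{n_1}=\lambda_2^{n_2}\}$. The quotient $\Sigma=S^3/H$ is a sphere with cone points $o_i=\{z_i=0\}$ of orders $n_i$. On it,
$$\hat g=dr^2+R(r)^2d\vartheta^2,\qquad 0\le r\le r_*,\qquad R'(0)=\alpha_1,\quad R'(r_*)=-\alpha_2 .$$
All analysis on $\Sigma$ uses $\hat g$, and is done in uniformizing charts near the cone points.

The form $\theta_0=\alpha_2z_2\,dz_1-\alpha_1z_1\,dz_2$ is an isomorphism $TS^3/\mathbb R\xi\to\mathbb C$ at each point. Polar decomposition turns it into a form $\theta$ with $\hat g=|\theta|^2$. Like $\theta_0$, it transforms under $T^2$ by the character $\lambda_1\lambda_2$, and conjugation pulls it back to $\bar\theta$. Orient $\Sigma$ by $dA=\frac i2\theta\wedge\bar\theta$.

Let $K$ be the curvature of $\hat g$, and define
$$\rho\,dA=\kappa\,d\eta,\qquad k_*=\kappa\ell^{-2}.$$
These are functions of $r$. For $\bar g=\ell^{-2}\hat g$, the submersion and conformal change formulas read
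$$\operatorname{scal}_g=2\bar K-2\ell^{-1}\bar\Delta\ell-\tfrac12\ell^2(\rho/k_*)^2,\qquad K=\ell^{-2}(\bar K-\bar\Delta\log\ell).$$
Hence
$$K=\frac{\operatorname{scal}_g}{2\ell^2}+\frac{\rho^2+|dk_*|^2}{4k_*^2}.$$
Positive scalar curvature therefore gives
$$K>0,\qquad k_*^2+K>\sqrt{\rho^2+|dk_*|^2}.\tag{1}$$

Choose $\varepsilon_1>0$ with $1/\varepsilon_1\ge\max k_*$. Define $k=k_\varepsilon$ to be the constant $1/\varepsilon$ for $0<\varepsilon\le\varepsilon_1$. For $\varepsilon_1\le\varepsilon\le2\varepsilon_1$, interpolate affinely from $1/\varepsilon_1$ to $k_*$. Then $k\ge k_*$ and $|dk|\le|dk_*|$, and the derivatives of $k$ are bounded independently of $\varepsilon$. By (1),
$$k^2+K-\sqrt{\rho^2+|dk|^2}\ge ck^2.\tag{2}$$
Throughout, $c$ and $C$ denote positive constants independent of $\varepsilon$.

### Line bundles

We regard sections of line bundles on $\Sigma$ as functions on $S^3$ that transform by a character of $H$.

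- Let $\Lambda$ correspond to $(\lambda_1\lambda_2)^{-1}$. The map $s\mapsto s\theta$ identifies it with the canonical bundle. Give it the Levi-Civita connection, so that $d^\nabla\theta=0$.
- Let $L$ correspond to $\lambda_1^{n_1}$. The section $z_1^{n_1}-z_2^{n_2}$ shows that $\deg L=1$.

Sections of $L^2\Lambda$ satisfy $\xi s=i\kappa s$. Give $L$ the unitary connection that induces $d-i\kappa\eta$ on $L^2\Lambda$.

Write $\nabla s=(\partial s)\theta+(\bar\partial s)\bar\theta$. On $L^m\Lambda^j$ the curvature is $\frac12f\,\theta\wedge\bar\theta$, that is,
$$\partial\bar\partial-\bar\partial\partial=\tfrac12f,\qquad f=\tfrac m2(K+\rho)-jK.\tag{3}$$
In particular, $\int_\Sigma(K+\rho)=4\pi$.

**Symmetry convention.** All sections are required to satisfy $s(\bar z)=\overline{s(z)}$. Real-valued functions and one-forms on $\Sigma$ are required to be invariant under conjugation. The operators below preserve these conditions. For a section $a$ of $L$, the values $a(o_1):=a(0,1)$ and $a(o_2):=a(1,0)$ are then real.

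### The reduced system

For a nowhere vanishing section $(a,b)$ of $L\oplus L\Lambda$, put
$$w=|a|^2+|b|^2,\qquad h=\frac{|a|^2-|b|^2}{w},\qquad v=\frac{2\bar ab}{w},\qquad \nu=\operatorname{Re}(v\theta),$$
$$G=K+\rho h+\langle dk,\nu\rangle,\qquad F=k^2+G.\tag{4}$$
Since $h^2+|\nu|^2=1$, we have $|G|\le C$, and (2) gives $F\ge ck^2$.

Encode a symmetric endomorphism $S$ of $T\Sigma$ by $\theta\circ S=t\theta+\bar q\bar\theta$, where $t$ is real and $q$ is a section of $\Lambda^2=\Lambda\otimes\Lambda$. Its eigenvalues are $t\pm|q|$. Set
$$\beta=(t+k)\theta+\bar q\bar\theta,\qquad \gamma=q\theta+(t-k)\bar\theta .$$

A *solution for $k$* is a smooth triple $(a,b,S)$, with $w=1$ and $S$ positive definite, such that
$$\nabla a=\tfrac12\beta b-\tfrac12k\nu a,\qquad \nabla b=-\tfrac12\gamma a-\tfrac12k\nu b,\tag{S}$$
$$\det S=t^2-|q|^2=F,\tag{G}$$
$$\bar\partial q-\partial t=\tfrac12\rho v-h\,\partial k.\tag{C}$$

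From (S) we obtain $\nabla v=k\bar\theta-h\,\overline{\theta\circ S}-kv\nu$. Hence $\nabla\nu$ is symmetric, and $\nu=du$ for a function $u$. In real notation, (S) and (C) give
$$\nabla^2u=k(\hat g-du\otimes du)-hS,\qquad dh=du\circ S-kh\,du,\tag{5}$$
$$\operatorname{div}S-d\operatorname{tr}S=\rho\,du-h\,dk.\tag{6}$$

**Lemma 3.** *A solution for $k_*$ gives a divergence-free oriented orthonormal frame of $(S^3,g)$ on which the flow of $\xi$ acts by constant rotations. Its degree equals that of the map $(a,b):S^3\to S^3$.*

*Proof.* Put $\chi=a^2\bar\theta-b^2\theta$, and define real two-forms by
$$\omega_1=\eta\wedge\nu+\ell^{-2}h\,dA,\qquad \omega_2+i\omega_3=\eta\wedge\chi-2\ell^{-2}ab\,dA.\tag{7}$$
The forms $\eta\wedge\operatorname{Re}\theta$, $\eta\wedge\operatorname{Im}\theta$ and $\ell^{-2}dA$ are $g$-orthonormal. Up to fixed orthogonal matrices, the coefficient matrix in (7) is the image of $(a,b)$ under the double cover $S^3\to SO(3)$. So the $\omega_j$ are orthonormal. The flow of $\xi$ fixes $\omega_1$ and multiplies $\omega_2+i\omega_3$ by $e^{i\kappa s}$.

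Horizontal three-forms vanish, so $d\omega_1=-\eta\wedge d\nu=0$. Since $\nu\wedge\chi=ab\,\theta\wedge\bar\theta$, equation (S) gives
$$d^\nabla\chi=ab(\beta\wedge\bar\theta+\gamma\wedge\theta)-k\nu\wedge\chi=k\,ab\,\theta\wedge\bar\theta .$$
Consequently
$$d(\omega_2+i\omega_3)=-\eta\wedge d^\nabla\chi-2i\kappa\ell^{-2}ab\,\eta\wedge dA=2i(k-k_*)\,ab\,\eta\wedge dA=0 .$$
The vector fields dual to the $*\omega_j$ are thus divergence-free. A common sign makes the frame oriented.

To compute the degree, note that (7) defines a frame for any map $(a,b):S^3\to S^3$. Keep this map fixed, and deform $g$ to the round metric and $(\alpha_1,\alpha_2)$ to $(1,1)$. Then $(\eta,\theta)$ becomes a left-invariant coframe. So the frame has degree $\pm\deg(a,b)$, with a universal sign.

For this last coframe, the map $(z_2,\bar z_1)$ has degree $-1$ and gives a frame invariant under right multiplication by $e^{is}$. That frame differs from a right-invariant one by a map factoring through $S^2$. Since $\pi_2(SO(3))=0$, it has degree $-1$. The sign is therefore $+$. ∎

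## 3. Linear theory

Let $\mu\in C^{1/4}(\Lambda^{-2})$ with $\sup|\mu|<1$. Let $\varpi=\varpi'\theta+\varpi''\bar\theta$ be a real one-form of class $C^{1/4}$. Define
$$D=(\bar\partial+\varpi'')-\mu(\partial+\varpi').$$

Let $Z=R\,\partial_r$, and write its dual one-form as $\operatorname{Re}(\zeta\theta)$. Since $\nabla Z=R'\operatorname{Id}$, we have $\partial\zeta=0$ and $\operatorname{div}Z=2R'$. For a continuous section $m$ of $\Lambda^{-2}$ with $\sup|m|\le m_0<1$, define
$$Q_m(q,\lambda)=\bar\partial q-\tfrac12(m\,\partial q+\bar m\,\partial\bar q)+\lambda\zeta .$$

**Lemma 4.**

(a) *Let $j\ge0$, and let $s\in W^{1,4}(L\Lambda^j)$ be a nonzero solution of $Ds+Bs=0$ with $B$ bounded. Then $j=0$, and $s$ has exactly one zero $p\in\Sigma$. If $p$ is not a cone point, it has index one and $|s|\ge c\operatorname{dist}(\cdot,p)$.*

(b) *The maps*
$$D:W^{1,4}(L\Lambda)\to L^4(L),\qquad (D,\operatorname{ev}_{o_1},\operatorname{ev}_{o_2}):C^{1,1/4}(L)\to C^{1/4}(L\Lambda^{-1})\oplus\mathbb R^2$$
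*are isomorphisms.*

(c) *The map $Q_m:W^{1,4}(\Lambda^2)\oplus\mathbb R\to L^4(\Lambda)$ is an isomorphism, and*
$$\|q\|_{W^{1,2}}\le C(m_0)\|Q_m(q,\lambda)\|_{L^2}.$$

*Proof.* (a) By (T1), the zeros are isolated and have positive index. Let $N$ be the sum of the indices at regular points, and let $N_i\ge0$ be the index at $o_i$ in a uniformizing chart. Equivariance gives $N_i+j\equiv0\pmod{n_i}$. Since $\deg L\Lambda^j=1-j(\alpha_1+\alpha_2)$,
$$1=N+\frac{N_1+j}{n_1}+\frac{N_2+j}{n_2}.$$
The three terms are nonnegative integers, and the last two are positive if $j\ge1$. The assertions follow, the last one from (T1).

(b) Deforming $\mu$ to zero shows that $D$ has the index of $\bar\partial$. On the underlying sphere, the sheaves of holomorphic sections of $L$, $L\Lambda$ and $\Lambda^2$ are $\mathcal O(1)$, $\mathcal O(-1)$ and $\mathcal O(-2)$. Under the symmetry convention, the real indices are therefore $2$, $0$ and $-1$. Both maps in (b) have index zero, and both are injective by (a).

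(c) The operator is elliptic, and deforming $m$ to zero shows that $Q_m$ has index zero. By (3),
$$\|\bar\partial q\|_2^2=\|\partial q\|_2^2+\int K|q|^2 .$$
Moreover $|\partial\bar q|=|\bar\partial q|$, and $\zeta$ is $L^2$-orthogonal to $\bar\partial q$. Hence
$$\langle Q_m(q,\lambda),\bar\partial q\rangle_{L^2}\ge(1-m_0)\|\bar\partial q\|_2^2 .$$
As $K>0$, this proves the estimate and injectivity. ∎

The inverses in (b) and (c) depend continuously on the coefficients in operator norm.

## 4. The a priori estimate

**Proposition 5.** *Every solution for $k_\varepsilon$, $0<\varepsilon\le2\varepsilon_1$, satisfies $|S|\le Ck$.*

*Proof.* Normalize $\min u=0$, so that $0\le u\le\operatorname{diam}\Sigma$. Let $s_1\ge s_2>0$ be the eigenvalues of $S$. Then $s_1\ge\sqrt F\ge ck$, and $k$ is bounded below. By (5),
$$|\nabla^2u|+|dh|+|dF|\le Cs_1 .$$

Consider a maximum point of $\log s_1+Me^u$, where $M\ge1$ will be fixed below. Until then, constants are independent of $M$. It suffices to prove $s_1\le Ck$ at this point, because $u$ and $\max k/\min k$ are bounded. If $s_1\le8s_2$, then $s_1^2\le8F$ and we are done. So assume $s_1\ge8s_2$.

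Diagonalize $S$ at the point, and extend the frame by parallel transport along radial geodesics. Then $\log S_{11}+Me^u$ also has a maximum there, so $|S_{11,i}|\le CMs_1$. Put $\mathcal L=s_2\nabla_1\nabla_1+s_1\nabla_2\nabla_2$.

*The term $\log S_{11}$.* By (6), the differences $S_{12,2}-S_{22,1}$ and $S_{12,1}-S_{11,2}$ are the components of a bounded one-form whose derivative is $O(s_1)$. Commuting derivatives gives $S_{11,22}=S_{22,11}+O(s_1)$. Differentiating $\det S=F$ twice, we get
$$\mathcal LS_{11}\ge F_{11}-2S_{11,1}S_{22,1}+2S_{12,1}^2-Cs_1^2 .$$
Differentiating (5) gives
$$|F_{11}|\le C(s_1^2+|S_{11,1}|+|S_{12,1}|)\le Cs_1^2+CMs_1 .$$
From $s_1S_{22,1}=F_1-s_2S_{11,1}$ and (6),
$$-2S_{11,1}S_{22,1}\ge\frac{s_2}{s_1}S_{11,1}^2-CMs_1,\qquad 2S_{12,1}^2\ge S_{11,2}^2-C .$$
The two square terms cancel the gradient terms produced by the logarithm. Thus
$$\mathcal L\log S_{11}\ge-Cs_1-CM.\tag{8}$$

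*The term $e^u$.* Put $X=ks_2(1-u_1^2)$ and $Y=ks_1(1-u_2^2)$. Then
$$XY\ge k^2Fh^2,\qquad |F-k\sqrt F|\le|G|\le C .$$
By (5),
$$\mathcal Lu=X+Y-2hF\ge(\sqrt Y-\sqrt X)^2-C .$$
If $u_2^2\le\frac12$, then $Y\ge ks_1/2$ and $X\le Y/4$, so $(\sqrt Y-\sqrt X)^2\ge ks_1/8$. Otherwise $s_1u_2^2\ge s_1/2$. In both cases,
$$\mathcal Le^u\ge e^u(\mathcal Lu+s_1u_2^2)\ge cs_1-C.\tag{9}$$

At the maximum, (8) and (9) give $0\ge(cM-C)s_1-CM$. Fixing $M$ large bounds $s_1$ there. ∎

## 5. Existence

### The fixed point map

Let $\mathcal B$ be the Banach space of tuples
$$y=(q,\mu,\varpi,\varphi)\in C^{1/4}(\Lambda^2)\times C^{1/4}(\Lambda^{-2})\times C^{1/4}(T^*\Sigma)\times L^4(\Sigma,\mathbb R).$$
If $\sup|\mu|<1$ and $\tau\in[0,1]$, Lemma 4(b) gives unique $a\in C^{1,1/4}(L)$ and $\hat b\in W^{1,4}(L\Lambda)$ with
$$Da=0,\qquad a(o_1)=\tau,\qquad a(o_2)=1-\tau,\qquad D\hat b=-\varphi a.\tag{10}$$
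Let $\mathcal U\subset\mathcal B\times(0,1)$ be the open set where $\sup|\mu|<1$ and $a,\hat b$ have no common zero.

Given $(y,\tau)\in\mathcal U$ and $0<\varepsilon\le2\varepsilon_1$, put $b=\varepsilon\hat b$ and form the quantities (4) with $k=k_\varepsilon$. Set $t=\sqrt{F+|q|^2}$, so that (G) holds by construction, and set $m=\bar q/t$. By Lemma 4(c) there is a unique solution of
$$Q_m(\tilde q,\lambda)=\frac{\partial F}{2t}+\tfrac12\rho v-h\,\partial k.\tag{11}$$

The two-form $dk\wedge\nu$ has integral zero, since conjugation preserves it and reverses the orientation of $\Sigma$. Let $\tilde\varpi$ be the coexact one-form with $d\tilde\varpi=\frac12dk\wedge\nu$. Define
$$\tilde t=\sqrt{F+|\tilde q|^2},\qquad \tilde\mu=\frac{\overline{\tilde q}}{\tilde t+k},\qquad \tilde\varphi=\frac{G}{2\varepsilon(\tilde t+k)},$$
$$\Xi_\varepsilon=\frac1\varepsilon\int_\Sigma(d\tilde t+\rho\nu-h\,dk)(Z).$$
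Finally, put
$$T_\varepsilon(y,\tau)=(\tilde y,\tau+\Xi_\varepsilon),\qquad \tilde y=(\tilde q,\tilde\mu,\tilde\varpi,\tilde\varphi).$$
For $\varepsilon>0$, the tuple $\tilde y$ depends continuously on $(y,\tau,\varepsilon)$ in $W^{1,4}$. This space embeds compactly in $C^{1/4}$, so $T$ is continuous and locally compact.

**Lemma 6.** *At a fixed point of $T_\varepsilon$, $\varepsilon>0$, the triple $(a/\sqrt w,\,b/\sqrt w,\,S)$ is a solution for $k_\varepsilon$. Moreover, $d\log w=k\nu-2\varpi$.*

*Proof.* At a fixed point, all components of $y$ are Hölder. Schauder theory for (10), and then for (11), gains one derivative. Iterating shows that everything is smooth.

Equation (11) now reads
$$\bar\partial q+\lambda\zeta=\partial t+\tfrac12\rho v-h\,\partial k .$$
Pairing with $\zeta$ gives $\lambda\|\zeta\|_2^2=\varepsilon\Xi_\varepsilon/2=0$. So (C) holds, as does (G).

Consider the connection
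$$\mathcal D=\nabla+\begin{pmatrix}\varpi&-\beta/2\\ \gamma/2&\varpi\end{pmatrix}$$
on $L\oplus L\Lambda$. We claim that its curvature annihilates $\psi=(a,b)^T$. This is a pointwise statement, so in checking it we may scale $\psi$ to unit length.

By (G), $\beta\wedge\gamma=G\,\theta\wedge\bar\theta$. Also
$$\langle dk,\nu\rangle=2(a\bar b\,\partial k+\bar ab\,\bar\partial k),\qquad dk\wedge\nu=J\,\theta\wedge\bar\theta,\quad J=a\bar b\,\partial k-\bar ab\,\bar\partial k .$$
The curvature is $\frac12\theta\wedge\bar\theta$ times
$$\begin{pmatrix}\frac12(\rho+K-G)+J&\bar\partial(t+k)-\partial\bar q\\ \partial(t-k)-\bar\partial q&\frac12(\rho-K+G)+J\end{pmatrix}
=\begin{pmatrix}\rho\bar b-2\bar a\,\bar\partial k\\ -\rho\bar a-2\bar b\,\partial k\end{pmatrix}\begin{pmatrix}b&-a\end{pmatrix},$$
where the equality uses (4) and (C). This proves the claim.

Put $E=(E_1,E_2)^T=\mathcal D\psi$, so that $d^{\mathcal D}E=0$. We have
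$$\beta=(t+k)(\theta+\mu\bar\theta),\qquad t-k-\mu q=\frac{G}{t+k}=2\varepsilon\varphi .$$
Thus the differential equations in (10) say exactly that $E_j=e_j(\theta+\mu\bar\theta)$ for sections $e_j$ of $L\Lambda^j$. In particular, $\beta\wedge E_2=0$.

The first component of $d^{\mathcal D}E=0$ therefore becomes $De_1-(\partial\mu)e_1=0$. Lemma 4(a) gives $e_1=0$. The second component then becomes the same equation for $e_2$, so $e_2=0$.

Hence $\mathcal D\psi=0$. This implies $d\log w=k\nu-2\varpi$, and dividing $\psi$ by $\sqrt w$ gives (S). ∎

### The limit $\varepsilon=0$

Put $y_0=(0,0,0,\frac14(K+\rho))$, and define
$$\Xi_0=-\int(K+\rho)R'+\int\rho\operatorname{Re}\Big(\frac{2\hat b}{a}\theta\Big)(Z),\qquad T_0(y,\tau)=(y_0,\tau+\Xi_0).$$

**Lemma 7.** *$T$ is continuous and locally compact on $\mathcal U\times[0,2\varepsilon_1]$.*

*Proof.* On $\mathcal U$, the section $a$ does not vanish at the cone points. Its unique zero is therefore regular and nondegenerate, by Lemma 4(a). Let $\delta$ be the distance to that zero. On a small neighbourhood of any point of $\mathcal U$ we have, uniformly,
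$$|a|\ge c\delta,\qquad |a|+|\hat b|\ge c,\qquad \|a\|_{C^1}+\|\hat b\|_{W^{1,4}}\le C .$$

Let $\varepsilon\to0$, so that $k=1/\varepsilon$. Then $\sqrt w\ge c\varepsilon$, and
$$|v|+(1-h)\le C\min(1,\varepsilon/\delta),\qquad |dh|\le2|v|\,w^{-1/2}\big(|\nabla a|+\varepsilon|\nabla\hat b|\big).$$
The right side of (11) is thus bounded by $C(\varepsilon+|v|+\varepsilon|\nabla\hat b|)$, which tends to zero in $L^4$. Also $m\to0$ uniformly. Hence $\tilde q,\tilde\mu\to0$ in $W^{1,4}$, while $\tilde\varpi=0$ and $\tilde\varphi\to\frac14(K+\rho)$ in $L^4$.

Integration by parts gives
$$\Xi_\varepsilon=-\int2k(\tilde t-k)R'+\int\rho\,k\nu(Z).\tag{12}$$
Here
$$2k(\tilde t-k)=\frac{2k(G+|\tilde q|^2)}{\tilde t+k}\to K+\rho,\qquad \Big|kv-\frac{2\hat b}{a}\Big|\le\frac C\delta\min\Big(1,\frac{\varepsilon^2}{\delta^2}\Big)\to0,$$
both in $L^1$. So $T_\varepsilon\to T_0$ uniformly on the neighbourhood, which proves continuity.

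For small $\varepsilon$ bounded away from zero, the images of this neighbourhood are bounded in $W^{1,4}\times\mathbb R$. As $\varepsilon\to0$, they approach a bounded subset of the line $\{y_0\}\times\mathbb R$. Their union is therefore totally bounded. ∎

**Lemma 8.** *The fixed point set of $T_0$ is compact, and its index is $1$.*

*Proof.* At $y=y_0$ we have $D=\bar\partial$, so $a=a_\tau$ is holomorphic. Its zero $p(\tau)$ depends continuously on $\tau\in[0,1]$, with $p(0)=o_1$ and $p(1)=o_2$. By (3), $\hat b=\partial a$. For $0<\tau<1$ the zero is simple, so $(y_0,\tau)\in\mathcal U$. Moreover,
$$\operatorname{Re}(2\hat b\,\theta/a)=d\log|a|^2,\qquad \Delta\log|a|^2=4\pi\delta_{p(\tau)}-(K+\rho).$$

Let $P(r)=\int_0^r\rho R\,dr$, so that $\nabla P=\rho Z$. Then $\Xi_0(y_0,\tau)$ equals
$$\Phi(\tau):=\int(K+\rho)(P-R')-4\pi P(p(\tau)).\tag{13}$$

Now $(K+\rho)R=(P-R')'$ and $\int(K+\rho)=4\pi$. So $P-R'$ takes the values $-\alpha_1$ at $o_1$ and $2-\alpha_1$ at $o_2$. It follows that $P(o_2)=2-\alpha_1-\alpha_2$, and that the integral in (13) equals
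$$\pi\big((2-\alpha_1)^2-\alpha_1^2\big)=4\pi(1-\alpha_1).$$
Therefore
$$\Phi(0)=4\pi(1-\alpha_1)>0,\qquad \Phi(1)=-4\pi(1-\alpha_2)<0.\tag{14}$$
The zeros of $\Phi$ form a compact subset of $(0,1)$. By (T3), the index of $T_0$ is the degree of $-\Phi$ on $(0,1)$, which is $1$. ∎

### Compactness

**Lemma 9.** *The set of fixed points of $T$ in $\mathcal U\times[0,2\varepsilon_1]$ is compact.*

*Proof.* Take a sequence of fixed points, suppressing its index. By Lemma 8 we may assume $\varepsilon>0$ along the sequence. Pass to a subsequence with $\varepsilon\to\varepsilon_\infty$ and $\tau\to\tau_\infty\in[0,1]$.

Lemma 6, Proposition 5 and (5) give
$$|m|\le m_0<1,\qquad |dh|\le Ck|v|,\qquad |dF|\le Ck .$$
The right side of (11) is therefore uniformly bounded, and $\lambda=0$. By Lemma 4(c), $q$ is bounded in $W^{1,2}$. Equation (11) also gives
$$|\bar\partial q|\le\frac{m_0}{2-m_0}|\partial q|+C .$$
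By (T2), $q$ is bounded in $W^{1,p}$ for some $p>2$. The coefficients $m=\bar q/t$ are then precompact in $C^0$, so Lemma 4(c) bounds $q$ in $W^{1,4}$.

Consequently $\mu$ and $\varpi$ are also bounded in $W^{1,4}$, with $|\mu|\le m_0$, and $\varphi$ is bounded in $L^\infty$. Along a subsequence, $q,\mu,\varpi$ converge in $C^{1/4}$. By Lemma 4(b), $a$ converges in $C^1$ and $\hat b$ is bounded in $W^{1,4}$.

*Case $\varepsilon_\infty>0$.* Now $\varphi$ is bounded in $W^{1,4}$, so we may assume that $y$ converges in $\mathcal B$. Sections of $L\Lambda$ vanish at the cone points, since $n_i\ge2$. Thus $w(o_1)=\tau^2$ and $w(o_2)=(1-\tau)^2$, and one of these is at least $\frac14$.

Since $d\log w=k\nu-2\varpi$ is bounded, $w$ has a positive lower bound along the sequence. Hence $0<\tau_\infty<1$, and the limits of $a$ and $\hat b$ have no common zero. The limit lies in $\mathcal U$, and is a fixed point by continuity.

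*Case $\varepsilon_\infty=0$.* Eventually $k=1/\varepsilon$ and $\varpi=0$. As $q$ is bounded, $\mu\to0$, so $a\to a_{\tau_\infty}$. On compact sets avoiding $p=p(\tau_\infty)$ we have $|v|=O(\varepsilon)$ and $1-h=O(\varepsilon^2)$.

The right side of (11) is bounded by $C(\varepsilon+|v|)$, so it tends to zero in $L^2$. Lemma 4(c) gives $q\to0$. Therefore $y\to y_0$, and $2k(t-k)\to K+\rho$ in $L^1$.

It remains to exclude $\tau_\infty\in\{0,1\}$. The trace of (5) gives
$$k\Delta u=k^2(1-h)^2-2hk(t-k).$$
Integrating, we see that the positive measures $k^2(1-h)^2dA$ have total mass tending to $4\pi$. They tend to zero on compact sets avoiding $p$. Hence
$$k\Delta u\to4\pi\delta_p-(K+\rho)$$
weakly as measures. This holds even if $p$ is a cone point. By (12),
$$0=\Xi_\varepsilon=-\int2k(t-k)R'-\int P\,k\Delta u\ \longrightarrow\ \Phi(\tau_\infty).$$
By (14), $0<\tau_\infty<1$. So $(y_0,\tau_\infty)\in\mathcal U$ is a fixed point of $T_0$. ∎

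## 6. Proofs of the main results

**Proof of Theorem 1.** By Lemmas 7–9 and (T3), the map $T_{2\varepsilon_1}$ has a fixed point. Lemma 6 gives a solution for $k_*$, and Lemma 3 gives a divergence-free orthonormal frame with the stated symmetry.

We compute the degree of the normalized map $(a,b):S^3\to S^3$. By Lemma 4(a), $a$ vanishes on exactly one free $H$-orbit, transversally and with index $+1$. The degree is therefore the total winding number of $b$ along this orbit, oriented by $\xi$.

The orbit has $\gcd(n_1,n_2)$ components, each of period $2\pi\operatorname{lcm}(n_1,n_2)$. Also $\xi b=i(1-\alpha_1-\alpha_2)b$. Hence
$$\deg(a,b)=n_1n_2(1-\alpha_1-\alpha_2)=n_1n_2-n_1-n_2 .$$
Taking $(n_1,n_2)=(2,d+2)$ realizes every degree $d\ge0$.

For negative degrees, use the inversion $\iota(x)=x^{-1}$, that is, $\iota(z_1,z_2)=(\bar z_1,-z_2)$. The metric $\iota^*g$ is toric with positive scalar curvature, so it has a solution $(X_e)$ of each degree $d\ge0$. Then $(-\iota_*X_e)$ is an oriented divergence-free orthonormal frame for $g$. This operation replaces $f(x)$ by $x^{-1}f(x^{-1})$, so the new frame has degree $-1-d$. ∎

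**Proof of Corollary 2.** By [MS2, §§3–4], a frame on the round sphere is divergence-free if and only if the graph of $x\mapsto f(x)^{-1}$ is Lagrangian in the nearly Kähler $S^3\times S^3$. This graph has class $(1,-\deg f)$, and it is minimal by [SS, Theorem A]. This proves (3).

Smooth minimal submanifolds of real analytic Riemannian manifolds are real analytic [My]. So $f$, the spinor and $A$ are analytic. By [AMM], an analytic generalized Killing spinor extends to a parallel spinor for a metric on a neighbourhood of $S^3\times\{0\}$ in $S^3\times\mathbb R$, and this metric induces the given one on $S^3$. In dimension four such a metric is hyperkähler. This proves (1).

For (2), each unordered factorization $d+1=(n_1-1)(n_2-1)$ gives a solution of degree $d$. Let $\Gamma\subset SO(4)$ be the compact group of isometries that act on its frame by constant rotations. It contains the flow of $\xi$.

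Suppose $\Gamma$ has rank two. After conjugation it contains $T^2$, which rotates the frame about a fixed axis by a character $\lambda_1^{p_1}\lambda_2^{p_2}$. The isotropy representations along $\{z_1=0\}$ and $\{z_2=0\}$ force $p_1,p_2\in\{\pm1\}$. The frame is then invariant under a left or right Hopf circle. As in Lemma 3, it is homotopic to a left- or right-invariant frame. So $d\in\{0,-1\}$, a contradiction.

Thus $\Gamma$ has rank one, and all its circle subgroups are conjugate. The unordered ratio $n_1:n_2$ is therefore an invariant of the solution. Together with $d$ it determines $\{n_1,n_2\}$. Different unordered factorizations thus give inequivalent solutions. ∎
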